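\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of the hard-sphere limit]{A short proof of the hard-sphere limit for inverse power law Boltzmann kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jang, Kepka, Nota and Vel\'azquez showed that the Boltzmann kernel of the potential $1/r^{s-1}$ in three dimensions tends to the hard-sphere kernel as $s\to\infty$. We derive their theorem from one elementary two-sided bound on the derivative of the deviation angle, valid from head-on to grazing collisions. The same bound yields the optimal rate of convergence and shortens the analysis of the singular layer. We also prove the convergence of spatially homogeneous solutions without using any moment of order higher than two.
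\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The velocity distribution $f=f_t(v)\ge0$, $v\in\R^3$, of a spatially homogeneous dilute gas obeys the Boltzmann equation
\begin{equation}\label{eq:BE}
	\partial_t f=Q(f,f),\qquad f|_{t=0}=f_0.
\end{equation}
The interaction between particles enters through the kernel of $Q$. For hard spheres of unit diameter this kernel is $B_\infty=\frac14|v-v_*|$. For the potential $U_s(r)=1/r^{s-1}$ it is
\[
	B_s=|v-v_*|^{\gamma}\,b_s(\cos\theta),\qquad \gamma=\frac{s-5}{s-1},
\]
where $b_s$ is defined implicitly and has a non-integrable singularity at $\theta=0$.

Following a suggestion in \cite[Remark 1.0.1]{GST}, Jang, Kepka, Nota and Vel\'azquez \cite{JKNV} proved that $B_s\to B_\infty$ as $s\to\infty$, with uniform control of the singularity. This is Theorem~\ref{thm:kernel} below. They obtain the limit by continuing the scattering integral to complex arguments and inverting it, and the uniform bound by a separate monotonicity argument. They go on to describe the layer $\theta\sim s^{-1/2}$ and to prove the convergence of solutions. Hu, Jang, Yao and Zhou \cite{HJYZ} later found the optimal rate for $b_s\to\frac14$ by real-variable methods. They compare the scattering integral with that of hard spheres. This comparison degenerates at grazing collisions, so further lemmas are needed on the inverse function and on the grazing end point.

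In this note we compare the scattering integral with a different explicit function, which stays accurate up to a factor $3$ at every angle (Lemma~\ref{lem:key}). The limit and the uniform bound then follow in a few lines, and so does the optimal rate. Their proofs use no complex analysis and no estimate on an inverse function. We also reprove the other two theorems of \cite{JKNV}. No result of \cite{JKNV} or \cite{HJYZ} is assumed.

\subsection{The collision operator}
With the usual abbreviations $f_*=f(v_*)$, $f'=f(v')$ and $f'_*=f(v'_*)$,
\[
	Q(f,f)(v)=\int_{\R^3}\int_{S^2}B\,(f'f'_*-ff_*)\,d\sigma\,dv_*,
	\qquad v',v'_*=\frac{v+v_*}{2}\pm\frac{|v-v_*|}{2}\,\sigma .
\]
The deviation angle $\theta\in[0,\pi]$ is the angle between $\sigma$ and $v-v_*$.

\subsection{The kernel of an inverse power law}
Throughout, $s\ge2$ and
\[
	n=s-1,\qquad \nu=\frac2n .
\]
Let $\beta$ be the impact parameter multiplied by $(|v-v_*|/2)^{\nu}$, and let $x\in[0,1)$ be the ratio of the impact parameter to the distance of closest approach. The classical solution of the two-body problem (see \cite[pp.~69--71]{Cer} or \cite[Section 1.2]{JKNV}) is
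\begin{equation}\label{eq:scatter}
	1-x^2=\Big(\frac x\beta\Big)^n,\qquad
	\varphi=\int_0^x\frac{dy}{\sqrt{1-y^2-(y/\beta)^n}},\qquad
	\theta=\pi-2\varphi .
\end{equation}
The angular part of the kernel is defined by
\begin{equation}\label{eq:defb}
	b_s(\cos\theta)=4^{\nu}\,\frac{\beta}{\sin\theta}\,\Big|\frac{d\beta}{d\theta}\Big| ,
\end{equation}
and by continuity at $\theta=\pi$.

\subsection{Plan of the note}
Section~\ref{sec:kernel} contains the two-sided bound and the complete proof of the main theorem. Section~\ref{sec:layer} treats the singular layer, and Section~\ref{sec:sol} the solutions of \eqref{eq:BE}. The letter $C$ stands for absolute constants.

\section{Hard-sphere limit of the kernel}\label{sec:kernel}
The main theorem is the following, cf.\ \cite[Theorem 1]{JKNV}.

\begin{theorem}\label{thm:kernel}
The function $b_s$ has these properties.
\begin{enumerate}[label=(\roman*)]
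	\item As $s\to\infty$, $b_s(\cos\theta)\to\frac14$ locally uniformly in $\theta\in(0,\pi]$.
	\item For every $s\ge2$,
	\[
		\lim_{\theta\to0}\theta^{1+\nu}\,b_s(\cos\theta)\sin\theta
		=\frac{4^{\nu}}{s-1}\bigg(\frac{\sqrt\pi\,\Gamma(\frac s2)}{\Gamma(\frac{s-1}2)}\bigg)^{\nu}.
	\]
	\item For all $s\ge3$ and $\theta\in(0,\pi]$, we have $\theta^{1+\nu}\,b_s(\cos\theta)\sin\theta\le18\pi^2$.
\end{enumerate}
\end{theorem}

\subsection{A two-sided bound for the deviation angle}
We regard all quantities as functions of $x$. Put
\[
	a=\sqrt{1-x^2},\qquad m=\sqrt{1-x^2+\nu x^2},
\]
and, for $0\le z<1$,
\[
	k(z)=\frac{z^2-z^n}{1-z^n},\qquad d\mu=\frac{dz}{\sqrt{1-z^n}} .
\]
Substituting $y=xz$ in \eqref{eq:scatter} and differentiating, we get
\begin{equation}\label{eq:phi}
	\varphi(x)=\int_0^1\frac{x\,d\mu}{(1-kx^2)^{1/2}},\qquad
	\varphi'(x)=\int_0^1\frac{d\mu}{(1-kx^2)^{3/2}} .
\end{equation}
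Indeed, $\mu$ is finite and $1-k=(1-z^2)/(1-z^n)$ extends to a positive continuous function on $[0,1]$. Thus $\varphi\in C^1([0,1])$ and $\varphi'>0$, with $\varphi(0)=0$ and $\varphi(1)=\pi/2$. Since $\beta=xa^{-\nu}$, we have $\beta\,d\beta/dx=xm^2a^{-2-2\nu}$, and \eqref{eq:defb} becomes
\begin{equation}\label{eq:b}
	b_s(\cos\theta)\sin\theta=\frac{4^\nu\,x\,m^2}{2\,a^{2+2\nu}\,\varphi'(x)} .
\end{equation}

Hard spheres correspond to $k=z^2$, $d\mu=dz$ and $\varphi'=1/a$. For finite $s\ge3$ the function $k$ never exceeds $1-\nu$. This suggests comparing $\varphi'$ with $1/m$ instead of $1/a$.

\begin{lemma}\label{lem:key}
For $s\ge3$ and $x\in[0,1]$,
\begin{equation}\label{eq:key}
	\frac1m\le\varphi'(x)\le\frac1m+\frac{2\nu}{m^3} .
\end{equation}
Consequently $\theta\le3\pi a^2/m\le3\pi a$.
\end{lemma}

\begin{proof}
Here $0<\nu\le1$. Let $\kappa=\sqrt{1-\nu}$, so that $m^2=1-\kappa^2x^2$. Clearly $k\le z^2$. Bernoulli's inequality $1-t^c\ge c(1-t)$, with $t=z^n$ and $c=1-\nu$ or $c=\nu$, gives the other two bounds in
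\[
	\kappa^2z^2\le k(z)\le\min\{z^2,\kappa^2\}.
\]
Moreover $\mu-dz$ is a positive measure. Its density is at most $z^{n-1}(1-z^n)^{-1/2}$, so its mass is at most $2/n=\nu$.

We use that $z(1-cz^2)^{-1/2}$ is a primitive of $(1-cz^2)^{-3/2}$. First,
\[
	\varphi'(x)\ge\int_0^1\frac{dz}{(1-\kappa^2x^2z^2)^{3/2}}=\frac1m .
\]
Next, split $\mu$ into Lebesgue measure on $[0,\kappa]$ and a positive remainder, whose mass is at most $1+\nu-\kappa\le2\nu$. Using $k\le z^2$ for the first part and $k\le\kappa^2$ for the second,
\[
	\varphi'(x)\le\int_0^\kappa\frac{dz}{(1-x^2z^2)^{3/2}}+\frac{2\nu}{m^3}
	=\frac\kappa m+\frac{2\nu}{m^3}.
\]
This proves \eqref{eq:key}. As $m^2\ge\nu$, it follows that $\varphi'\le3/m$. The ratio $a/m$ is at most $1$ and decreases in $x$, hence
\[
	\theta=2\int_x^1\varphi'(t)\,dt\le\frac{6a}{m}\int_x^1\frac{dt}{\sqrt{1-t^2}}
	=\frac{6a}m\arcsin a\le\frac{3\pi a^2}{m}.\qedhere
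\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kernel}}
\begin{proof}[Proof of \textup{(i)}]
Let $s\ge3$, $0<x<1$ and $\varepsilon=\nu/a^2$. Write \eqref{eq:b} as
\[
	4\,b_s(\cos\theta)=\Big(\frac4{a^2}\Big)^{\nu}\cdot\frac{m^2}{a^2}\cdot\frac1{a\varphi'}\cdot\frac{2ax}{\sin2\varphi} .
\]
The first factor lies in $[1,1+4\varepsilon]$ by Bernoulli's inequality, and the second in $[1,1+\varepsilon]$. By \eqref{eq:key} we then have $(1+\varepsilon)^{-1/2}\le a\varphi'\le1+2\varepsilon$, so
\[
	|a\varphi'-1|\le2\varepsilon,\qquad\text{that is,}\qquad|\varphi'-a^{-1}|\le2\nu a^{-3}.
\]
Integration from $0$ to $x$ gives $|\varphi-\arcsin x|\le2\nu x/a$. Since $\sin(2\arcsin x)=2ax$, we get $|\sin2\varphi-2ax|\le2\varepsilon\cdot2ax$.

Hence all four factors are $1+O(\varepsilon)$ when $\varepsilon\le\frac14$. Lemma~\ref{lem:key} gives $\varepsilon\le9\pi^2\nu/\theta^2$, so
\begin{equation}\label{eq:rate}
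	\big|b_s(\cos\theta)-\tfrac14\big|\le C\nu\,\theta^{-2}
\end{equation}
whenever $\varepsilon\le\frac14$, and in particular for $6\pi\sqrt\nu\le\theta\le\pi$. The end point $\theta=\pi$ is included by continuity. Since $\nu\to0$, this proves (i).
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
As $\theta\to0$ we have $x\to1$, $m^2\to\nu$ and $\theta/a^2\to\varphi'(1)$. By \eqref{eq:b} the limit in question equals $4^\nu\varphi'(1)^\nu/n$. An integration by parts shows that
\[
	\varphi'(1)=\int_0^1\frac{1-z^n}{(1-z^2)^{3/2}}\,dz=n\int_0^1\frac{z^n\,dz}{\sqrt{1-z^2}}
	=\frac{\sqrt\pi\,\Gamma(\frac s2)}{\Gamma(\frac{s-1}2)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Insert $1/\varphi'\le m$ and $\theta/a^2\le3\pi/m$ into \eqref{eq:b}. As $\nu,x,m\le1$,
\begin{equation}\label{eq:upper}
	\theta^{1+\nu}\,b_s(\cos\theta)\sin\theta\le\tfrac12\,4^\nu(3\pi)^{1+\nu}\,x\,m^{2-\nu}\le18\pi^2 .\qedhere
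\end{equation}
\end{proof}

\begin{remark}
We have also obtained the optimal estimate
\[
	\big|b_s(\cos\theta)-\tfrac14\big|\le C\nu\,\theta^{-2-\nu},\qquad 0<\theta\le\pi,\quad s\ge3,
\]
which is proved in \cite[Theorem 1.1]{HJYZ} for $s>2$ with an explicit constant. For $\varepsilon\le\frac14$ it follows from \eqref{eq:rate}. For $\varepsilon>\frac14$ we have $a^2\le m^2\le5\nu$, so $\theta^{2+\nu}\le C\nu$ and $m^{2-\nu}\le C\nu$. Also $\varphi'\ge1$ gives $\sin\theta\ge\theta(\pi-\theta)/\pi\ge2x\theta/\pi$. The first inequality in \eqref{eq:upper} then yields $\theta^{2+\nu}b_s\le C\nu$.
\end{remark}

\begin{remark}
The parametrization by $x$ and the integrals \eqref{eq:phi} are those of \cite{JKNV}, written differently. The closest precursor of Lemma~\ref{lem:key} is \cite[Lemma 2.1]{HJYZ}, which gives $|\varphi'-a^{-1}|\le\nu a^{-3}$ and its integrated form. The same primitive and the same bound on the mass of $\mu-dz$ appear there. The new point is the use of $\kappa^2z^2\le k\le\kappa^2$ to replace $a$ by $m$, so that the estimate survives at $x=1$.
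\end{remark}

\section{The singular layer}\label{sec:layer}
We next consider angles of order $s^{-1/2}$, cf.\ \cite[Theorem 3]{JKNV}.

\begin{theorem}\label{thm:layer}
As $s\to\infty$, $b_s(\cos(\psi/\sqrt s))$ converges locally uniformly in $\psi\in(0,\infty)$ to a real analytic function $\Phi(\psi)$. It satisfies $\Phi(\psi)\to\frac14$ as $\psi\to\infty$, and
\[
	\Phi(\psi)=\frac1{\psi^2}+\frac1{\sqrt\pi\,\psi}+\Phi_0(\psi)
\]
with $\Phi_0$ continuous on $[0,\infty)$.
\end{theorem}

The scaling and the limiting integral below come from \cite{JKNV}, where the option of working with the derivative is also mentioned. Lemma~\ref{lem:key} supplies the behavior at infinity with no further computation.

\begin{proof}
\textit{Step 1. The rescaled angle.} Put $a^2=\xi/s$ and $\Psi_s(\xi)=\sqrt s\,\theta$. Then $\Psi_s(0)=0$ and $\Psi_s'=\varphi'(x)/(x\sqrt s)$. Substituting $z=1-\zeta/s$ in \eqref{eq:phi} gives
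\[
	\Psi_s'(\xi)=\frac1x\int_0^s\frac{w_s\,d\zeta}{\big(x^2\zeta(2-\zeta/s)+\xi w_s\big)^{3/2}},
	\qquad w_s=1-\Big(1-\frac\zeta s\Big)^{n}.
\]
For $\xi\le s/2$ the integrand is at most $C\min\{1,\zeta\}\zeta^{-3/2}$. By dominated convergence, $\Psi_s\to\Psi$ in $C^1_{\mathrm{loc}}([0,\infty))$, where
\[
	\Psi(0)=0,\qquad\Psi'(\xi)=\int_0^\infty\frac{w\,d\zeta}{(2\zeta+\xi w)^{3/2}},\qquad w=1-e^{-\zeta}.
\]
Since $0<w<\zeta$, this defines an analytic function on $(-2,\infty)$ with $\Psi'>0$. As $s\nu\to2$ and $sm^2\to\xi+2$, the limit of \eqref{eq:key} is
\[
	1\le\sqrt{\xi+2}\;\Psi'(\xi)\le1+\frac4{\xi+2},\qquad\xi\ge0 .
\]
Thus $\Psi'\sim\xi^{-1/2}$ and $\Psi\sim2\xi^{1/2}$ at infinity. In particular $\Psi$ maps $[0,\infty)$ onto itself and has an analytic inverse.

\textit{Step 2. The profile.} In these variables \eqref{eq:b} reads
\[
	b_s\Big(\cos\frac{\Psi_s(\xi)}{\sqrt s}\Big)
	=\frac{(4s/\xi)^\nu\,sm^2}{2\xi\,\Psi_s'\,\sqrt s\,\sin(\Psi_s/\sqrt s)}
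	\longrightarrow\frac{\xi+2}{2\xi\,\Psi(\xi)\Psi'(\xi)}=:\Phi(\Psi(\xi)),
\]
locally uniformly in $\xi>0$. By monotonicity $\Psi_s^{-1}\to\Psi^{-1}$ locally uniformly, so the convergence is also locally uniform in $\psi=\Psi(\xi)>0$. By Step 1, $\Phi$ is analytic and tends to $\frac14$ at infinity.

\textit{Step 3. Small $\psi$.} Recall that $\int_0^\infty(1-e^{-c\zeta})\zeta^{-3/2}d\zeta=2\sqrt{\pi c}$. This gives $\Psi'(0)=\sqrt{\pi/2}$ and, after an integration by parts,
\[
	\Psi''(0)=-2^{-3/2}\int_0^\infty(e^{-\zeta}-e^{-2\zeta})\,\zeta^{-3/2}\,d\zeta=-(\sqrt2-1)\,\Psi'(0).
\]
Therefore
\[
	\psi^2\Phi(\psi)=\Big(1+\frac\xi2\Big)\frac{\Psi(\xi)}{\xi\Psi'(\xi)}
	=1+\frac\xi{\sqrt2}+O(\xi^2)=1+\frac\psi{\sqrt\pi}+O(\psi^2).
\]
The second expression is analytic at $\xi=0$, so $\Phi_0$ is even analytic at $\psi=0$.
\end{proof}

\section{Convergence of spatially homogeneous solutions}\label{sec:sol}
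Let $L^1_p$ be the $L^1$ space with weight $(1+|v|^2)^{p/2}$. We write $E(f)=\int|v|^2f\,dv$ and $H(f)=\int f\ln f\,dv$. For $5<s\le\infty$ and $h\in C^1_b(\R^3)$ set
\[
	A_sh(v,v_*)=\int_{S^2}B_s\,\big(h(v')-h(v)\big)\,d\sigma .
\]
A weak solution of \eqref{eq:BE} with kernel $B_s$ is a nonnegative $f\in L^\infty([0,\infty);L^1_2)$ such that, for all such $h$ and all $t\ge0$,
\begin{equation}\label{eq:weak}
	\int f_t\,h\,dv=\int f_0\,h\,dv+\int_0^t\!\!\iint f_\tau(v)f_\tau(v_*)\,A_sh\,dv\,dv_*\,d\tau .
\end{equation}
See \cite{Vil} for the construction of weak solutions. The only result from kinetic theory that we use is the one which identifies the limit.

\begin{lemma}[{\cite[Theorem 1.1]{MW}}]\label{lem:unique}
For $0\le f_0\in L^1_2$, equation \eqref{eq:BE} with kernel $B_\infty$ has exactly one nonnegative solution $f^\infty\in C([0,\infty);L^1_2)$ with constant energy.
\end{lemma}

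The next theorem is proved in \cite[Theorem 8]{JKNV} for $f_0\in L^1_p$, $p>2$, by means of a Povzner estimate uniform in $s$. We keep the compactness scheme of that proof, which goes back to \cite{Ark}. In place of the Povzner estimate we use the fact, due to \cite{Lu,MW}, that the energy of a hard-sphere solution cannot decrease. Its short proof by truncation is included.

\begin{theorem}\label{thm:sol}
Let $0\le f_0\in L^1_2$ have finite entropy. For $s>5$ let $f^s$ be a weak solution with kernel $B_s$ such that $E(f^s_t)\le E(f_0)$ and $H(f^s_t)\le H(f_0)$ for all $t$. Then $f^s_t\rightharpoonup f^\infty_t$ weakly in $L^1$ as $s\to\infty$, for every $t\ge0$.
\end{theorem}

\begin{proof}
\textit{Step 1. The operators.} Let $s\ge9$, so that $\nu\le\frac14$. By Theorem~\ref{thm:kernel}~(iii), $\theta^{1/2}b_s\sin\theta\le C\theta^{-3/4}$. By (i) and dominated convergence,
\[
	\delta_s:=\int_{S^2}\theta^{1/2}\,\big|b_s-\tfrac14\big|\,d\sigma\to0 .
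\]
Fix $h\in C^1_b$ and write $r=|v-v_*|$. Since $|v'-v|\le\theta r$ and $h$ is bounded and Lipschitz, we have $|h(v')-h(v)|\le C_h(\theta r)^{1/2}$. Hence, uniformly in $v,v_*$,
\begin{equation}\label{eq:A}
	|A_sh-A_\infty h|\le C_h\big(\delta_s\,r^{\gamma+1/2}+|r^\gamma-r|\big)\le o(1)\,(1+r^2).
\end{equation}
The function $A_\infty h$ is continuous and satisfies $|A_\infty h|\le C_h\,r$.

\textit{Step 2. Compactness.} Mass is conserved (take $h=1$), and energy and entropy are bounded. By the Dunford--Pettis theorem, all the $f^s_t$ lie in one weakly compact subset of $L^1$. By \eqref{eq:weak} and \eqref{eq:A}, $t\mapsto\int f^s_th$ is Lipschitz, uniformly in $s$. A diagonal argument thus extracts from any sequence $s\to\infty$ a subsequence along which $f^s_t\rightharpoonup f_t$ for all $t$. The limit is weakly continuous in $t$, and $E(f_t)\le E(f_0)$.

The measures $f^s_\tau\otimes f^s_\tau$ converge narrowly and have bounded second moments, so their integrals against $A_\infty h$ converge. By \eqref{eq:A} and dominated convergence in $\tau$, $f$ satisfies \eqref{eq:weak} with $s=\infty$. For hard spheres $\|Q(f,f)\|_{L^1}\le C\|f\|_{L^1_1}^2$. Therefore $f_t=f_0+\int_0^tQ(f_\tau,f_\tau)\,d\tau$ in $L^1$. In particular $f\in C([0,\infty);L^1)$, and \eqref{eq:weak} holds for every bounded measurable $h$.

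\textit{Step 3. Energy.} Take $h=\min\{|v|^2,R\}$ and $\Delta_R=h'+h'_*-h-h_*$. By symmetry,
\[
	\int(f_t-f_0)\,h\,dv=\frac18\int_0^t\!\!\iiint ff_*\,r\,\Delta_R\,d\sigma\,dv\,dv_*\,d\tau .
\]
We have $\Delta_R=0$ once $R\ge|v|^2+|v_*|^2$. For every $R$,
\[
	h'+h'_*\ge\min\{|v|^2+|v_*|^2,R\}\ge\max\{h,h_*\},
\]
so $r\Delta_R\ge-r\min\{|v|^2,|v_*|^2\}\ge-2|v||v_*|^2$. This lower bound is integrable against $ff_*$. Letting $R\to\infty$, Fatou's lemma gives $E(f_t)\ge E(f_0)$.

The energy is therefore constant, and Scheff\'e's lemma shows that $f\in C([0,\infty);L^1_2)$. By Lemma~\ref{lem:unique}, $f=f^\infty$. As the limit does not depend on the subsequence, the whole family converges.
\end{proof}

\subsection{Conclusion}
The two-sided bound \eqref{eq:key} accounts for the hard-sphere limit of the kernel, its rate, the uniform control of the singularity, and the matching of the singular layer with the value $\frac14$. Once the kernel is controlled, finite mass, energy and entropy suffice for the convergence of solutions.

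\end{document}
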